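\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\ot}{\otimes}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\disc}{\operatorname{disc}}

\begin{document}

\title[Resetting and rewinding with probability one]
{Resetting and rewinding with probability one, central polynomials and time translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{81P68, 16R20, 16R30, 81P47}
\keywords{uncontrolled quantum system, resetting, rewinding, central polynomial, matrix product state.}

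\begin{abstract}
Let $U$ be the unknown unitary interaction between a probe and a quantum system of known finite dimension. We construct one adaptive protocol that resets the system exactly, with probability one, for every $U$ whose blocks have no common invariant subspace. For all other $U$, every exact protocol fails with certainty. The same dichotomy holds for rewinding the free evolution. This answers a question of Navascu\'es and a question of Trillo, Dive and Navascu\'es, who treated the rewinding of a qubit. For almost every interaction we also show that rewinding and the transfer of evolution time between identical systems can be performed at the optimal rate, with probability arbitrarily close to one. The proofs rest on the fact that a long matrix product state absorbs central polynomials, modulo polynomial identities.
\end{abstract}

\maketitle

\section*{Introduction}
A quantum system is \emph{uncontrolled} if we know its dimension $D$, but neither its free Hamiltonian nor the unitary $U$ through which it interacts with a probe. Navascu\'es \cite{N} discovered that such a system can nevertheless be \emph{reset}, that is, returned exactly to a state that it had before the experiment began. The reason is algebraic. Each outcome of an experiment on the probes multiplies the state of the system by a homogeneous noncommutative polynomial in the blocks of $U$. If this polynomial is central for $D\times D$ matrices, the state is restored, whatever $U$ may be. Trillo, Dive and Navascu\'es \cite{TDN1} extended the method to $n$ identical systems of dimension $d$. They showed that, up to an arbitrarily small overhead, an experiment of duration $T'$ can translate these systems in time by $T_1,\dots,T_n$ if and only if
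\begin{equation}\label{eq:rate}
\sum_{T_i>0}T_i+(d-1)\sum_{T_i<0}|T_i|\le nT'.
\end{equation}
These constructions succeed with a positive, but typically small, probability. We determine how large this probability can be.

The problem has been posed in three forms. In \cite{N}, average success probabilities up to about $0.66$ are found for resetting a qubit, and the main question left open is whether almost every $U$ can be reset with probability arbitrarily close to $1$. In \cite{TDN2}, a qubit travels along superpositions of paths, on which it undergoes its free evolution $W$ or an unknown unitary $V$. The relation
$$[V,W]\,W^s\,[V,W]\in\CC\,W^{-s},$$
combined with further identities of $2\times2$ matrices and a random walk, rewinds the qubit with probability one; see \cite{S} for an experiment. The authors ask whether an arbitrarily high probability can be reached in every dimension, or whether some pair $V,W$ can be rewound only with a probability bounded away from $1$. They also ask for better protocols for transferring evolution time between systems. For two qubits, the average probability reported in \cite{TDN1} is $0.02\%$.

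The difficulty lies in exactness. When $U$ is known, repeated interactions can move the state of the system into the probes and back \cite{BG,WBKM}, and the probes also allow one to estimate $U$ up to equivalence \cite{GK}. However, a protocol tuned to an estimate is only approximately correct, whereas a successful outcome must be exactly correct for all $U$ at once. Protocols that invert an unknown unitary, such as \cite{Q}, do not apply either, since they act on the system with known gates.

Our main tool is Theorem~\ref{th:main}. Roughly, it says that an exact protocol can do almost as well as an experimenter who knows $U$ and has full control of the system, provided that the operations of this experimenter are values of exact polynomials. Central polynomials act on matrix product states as the cut-and-glue operators of \cite{NV}. We average the position of a central polynomial along a long chain, and find that it then acts as a scalar, up to a polynomial identity and a small error (Lemma~\ref{le:absorb}). The dual basis formula from the theory of Azumaya algebras turns this into a way of correcting approximate protocols.

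In Theorem~\ref{th:undo} we deduce that any isometric polynomial evolution can be undone with probability one when $U$ is irreducible. This gives zero-one laws for resetting and rewinding, see Corollaries~\ref{co:reset} and~\ref{co:rewind}, and settles the first two questions. The third is answered by Theorem~\ref{th:time}: for almost every interaction, the bound \eqref{eq:rate} is attained up to an additive constant, with probability arbitrarily close to $1$.

\section{Preliminaries}

\subsection*{Polynomials and rows}
Fix $D,r\ge2$, put $H=\CC^D$ and write $M_D$ for its algebra of operators. Inner products are linear in the second variable, and $\|\cdot\|_2$ is the Hilbert-Schmidt norm. Let $\Ff$ be the free algebra on $r^2$ letters $x_a$, $a=(i,j)$. Its component $\Ff_n$ of degree $n$ is a Hilbert space in which the words are orthonormal. For $U=(U_{ij})\in M_r(M_D)$, we write $f(U)$ for the value of $f\in\Ff$ at $X_{ij}=U_{ij}/\sqrt r$, and $X_w=w(U)$ for a word $w$. If $U$ is unitary, then
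\begin{equation}\label{eq:unital}
\sum_{|w|=n}X_w^*X_w=\sum_{|w|=n}X_wX_w^*=1.
\end{equation}
Let $J\ge1$ and $h\ge0$. A \emph{row} is a $1\times J$ matrix whose entries are linear combinations of monomials
$$w_h\,y_h\,w_{h-1}\cdots w_1\,y_1\,w_0,$$
where the $w_k$ are words and the $y_k$ are new variables. This monomial has \emph{type} $(|w_0|,\dots,|w_h|)$ and \emph{degree} $\sum|w_k|$. The rows of a given type form a Hilbert space $\Rr$, in which the monomial rows are orthonormal. The \emph{value} $f(U)$ of a row is the multilinear map $Y=(Y_1,\dots,Y_h)\mapsto f(U;Y)$ from $M_D^h$ to $M_D^{1\times J}$. We call $f$ an \emph{identity} if $f(U)=0$ for all $U\in M_r(M_D)$, and write $f\equiv g$ if $f-g$ is an identity.

Suppose that the values at $U$ of the words $b_1,\dots,b_{D^2}$ form a basis of $M_D$. Then the values of the monomial rows with all $w_k\in\{b_i\}$ form a basis of the space of multilinear maps. This is the Azumaya property of $M_D$, and is checked on matrix units.

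\subsection*{Central polynomials}
A polynomial is \emph{central} if all its values on $M_D$ are scalars. By Razmyslov \cite{Ra}, see also \cite[Chapter 1]{Ro}, there is a multilinear central polynomial $\zeta(t_1,\dots,t_{D^2};t')$ that is alternating in the $t_i$ and is not an identity; here $t'$ is a further tuple of variables. On $M_D$ it is the determinant of $(t_1,\dots,t_{D^2})$ times a scalar function of $t'$. Therefore, on $M_D$,
\begin{align}
\zeta(t;t')\,y&=\sum_i\zeta(t_1,\dots,t_{i-1},y,t_{i+1},\dots;t')\,t_i,\label{eq:dual}\\
D\tr(y)\,\zeta(t;t')&=\sum_i\zeta(t_1,\dots,t_{i-1},yt_i,t_{i+1},\dots;t').\label{eq:trace}
\end{align}
Formula \eqref{eq:dual} is the dual basis formula behind the Artin-Procesi theorem.

\subsection*{Protocols}
Let $\mathbf x=\sqrt r\,(x_{ij})$, so that $\mathbf x(U)=U$. A \emph{protocol} is a matrix with $J$ columns of the form
$$F=T_mE_mT_{m-1}\cdots T_1E_1T_0.$$
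The $T_i$ are scalar matrices of norm at most $1$. Each $E_i$ is either a \emph{round} $\mathbf x\ot1$ or a \emph{pause} $y_k\cdot1$, and the pauses $y_1,\dots,y_h$ occur once each, from right to left. The $T_i$ are heralded operations on the probes and on a memory; they do not depend on $U$. In a round a probe meets the system, and in a pause the system evolves freely by $Y_k$. The rows of $F$ are the operators attached to the successful outcomes. On a unit vector $\psi\in\CC^J\ot H$, the probability of success is $\|F(U;Y)\psi\|^2$.

Without pauses, this is the model of \cite{N}. If $U=W\oplus U'$ with $W=U_{11}$, then the first state of the probe leaves the system to its free evolution $W$, as in \cite{TDN1}. The case $U=W\oplus V$ describes the two paths of \cite{TDN2}, which we take to be of equal duration.

\begin{lemma}\label{le:calc}
\begin{enumerate}
\item Products of protocols (with the pauses numbered consecutively) are protocols. So are direct sums and convex combinations of protocols of the same type.
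\item The column $C_n$ of all words of length $n$ and its transpose are protocols. If $\Lambda:\CC^m\to\Rr$ is a contraction, then the matrix with rows $\Lambda e_1,\dots,\Lambda e_m$ is a protocol.
\item Every protocol $P$ extends to a protocol $\binom PQ$ that is an isometry whenever $U$ and the $Y_k$ are unitary.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Products and direct sums are clear, and $sF+(1-s)G$ is obtained from $F\oplus G$ by multiplying with $(\sqrt s,\sqrt{1-s})$ and its transpose.

(2) Let $\omega=r^{-1/2}\sum_je_j\ot e_j$. Up to the order of their entries, $C_1$ and its transpose are $(\mathbf x\ot1)\omega$ and $\omega^*(\mathbf x\ot1)$. Taking products, we obtain $C_n$, its transpose, and the matrix whose rows are all monomial rows of a given type. It remains to multiply the latter by the transpose of $\Lambda$.

(3) Replace each $T_i$ by the isometry $\binom{T_i}{(1-T_i^*T_i)^{1/2}}$. Store the second component, together with a spare probe, in a new direct summand on which all later scalar matrices act as the identity.
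\end{proof}

\subsection*{Irreducible unitaries}
A unitary $U$ is \emph{irreducible} if its blocks have no common invariant subspace other than $0$ and $H$. By Burnside's theorem, the $X_w$ then span $M_D$. Two unitaries are \emph{equivalent} if they differ by a phase and by conjugation with $1\ot g$, for a unitary $g\in M_D$. Put
$$\Ee_{U,U'}(Z)=\sum_aX_aZX_a'^*,\qquad\Ee_U=\Ee_{U,U},$$
where $X'_a=x_a(U')$. The next facts are standard, see \cite{EH,FNW}; in our setting their proof is short.

\begin{lemma}\label{le:PF}
Let $U$ and $U'$ be irreducible.
\begin{enumerate}
\item $\Ee_{U,U'}$ is a contraction for $\|\cdot\|_2$. Its spectral radius is less than $1$, unless $U$ and $U'$ are equivalent.
\item There are a divisor $p$ of $D$, the \emph{period} of $U$, and an orthogonal decomposition $H=\bigoplus_{s\in\mathbb Z/p}H_s$ with $\dim H_s=D/p$ and $X_aH_s\subset H_{s+1}$. If $P_s$ is the projection on $H_s$, then $\Ee_U^{pn}$ converges to the orthogonal projection on the span of the $P_s$.
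\item The set $\Ss_p$ of irreducible unitaries of period $p$ is locally closed, and the convergence in {\rm(2)} is locally uniform on $\Ss_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:unital} and the Cauchy-Schwarz inequality,
$$|\langle Z',\Ee_{U,U'}(Z)\rangle|=\Bigl|\sum_a\langle Z'X'_a,X_aZ\rangle\Bigr|\le\|Z'\|_2\|Z\|_2.$$
If $Z$ is an eigenvector whose eigenvalue $\omega$ has modulus $1$, the case of equality gives $X_aZ=\omega ZX'_a$. Then $1\ot Z^*Z$ commutes with $U'$, so $Z$ is a multiple of a unitary. This proves (1).

For $U'=U$ these eigenvalues are closed under multiplication, so they form a cyclic group, of order $p$ say. By Schur's lemma their eigenspaces are spanned by the powers of one unitary $Z$ with $Z^p=1$. The eigenspaces $H_s$ of $Z$ are shifted cyclically by the $X_a$, and have equal dimensions because $U$ is invertible. Since $\Ee_U$ is a contraction, (2) follows.

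Irreducibility is an open condition, and among irreducible unitaries the divisibility of the period by a given integer is a closed condition. On $\Ss_p$ the eigenvalue $1$ of $\Ee_U^p$ has constant multiplicity, so the limit in (2) is continuous in $U$. Dini's theorem gives (3).
\end{proof}

For $U\in\Ss_p$ put $q=D/p$, choose an orthonormal basis in each $H_s$, and let $e^{st}_{ij}:H_t\to H_s$, $1\le i,j\le q$, be the corresponding matrix units.

\begin{lemma}\label{le:units}
Let $\Zz\subset\Ss_p$ be compact and $0<\lambda<1$. There is $M$ such that, for all $U\in\Zz$ and $n\ge M$, we can find $c^{n,s}_{ij}\in\Ff_n$ with
$$c^{n,s}_{ij}(U)=\lambda q^{-1/2}e^{s+n,s}_{ij},\qquad
\Bigl\|\sum\xi_{sij}\,c^{n,s}_{ij}\Bigr\|^2\le\sum|\xi_{sij}|^2\quad(\xi_{sij}\in\CC).$$
\end{lemma}

\begin{proof}
Evaluation at $U$ is a linear map $\mathrm{ev}$ from $\Ff_n$ to the span of the $e_{ij}^{s+n,s}$. In the chosen basis of $H$, the entries of $\mathrm{ev}\circ\mathrm{ev}^*$ are
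$$\sum_{|w|=n}(X_w)_{\mu\nu}\overline{(X_w)_{\mu'\nu'}}=\Ee_U^n(e_{\nu\nu'})_{\mu\mu'}.$$
By Lemma~\ref{le:PF} and $\Ee_U(P_s)=P_{s+1}$, they tend to $q^{-1}\delta_{\mu\mu'}\delta_{\nu\nu'}$, uniformly on $\Zz$. So for large $n$ the map $\mathrm{ev}$ has a right inverse of norm at most $q^{1/2}/\lambda$.
\end{proof}

In particular, $U\in\Ss_1$ if and only if the $X_w$ of some fixed length span $M_D$. Such a unitary is called \emph{primitive}.

\section{Exact protocols}
A \emph{task} is a space $\Nn$ of rows that is graded by the degree, contains the identities, and is closed under multiplication by central polynomials from $\Ff$. Its elements are called \emph{exact}, and a protocol is exact if all its rows are. For example, for $J=1$ and $h=0$ the central polynomials form a task.

Throughout this section we fix a task $\Nn$ and a period $p$, and \emph{we assume that $p=1$ if $h\ge1$}. We call $U\in\Ss_p$ \emph{feasible} if there are isometries
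$$V_k:\CC^{J_k}\ot H\to\CC^{J_{k+1}}\ot H,\qquad0\le k\le h,\quad J_0=J,$$
intertwining the projections $1\ot P_s$, such that each row of the multilinear map
\begin{equation}\label{eq:ideal}
V(Y)=V_h(1\ot Y_h)V_{h-1}\cdots V_1(1\ot Y_1)V_0
\end{equation}
is the value at $U$ of an element of $\Nn$. No bound is imposed on the degree or on the coefficients of this element.

For $U\in\Ss_p$ let $K=K(U)=\sum_a\overline{X_a}\,x_a\in M_D(\Ff_1)$, where the bar refers to the standard basis of $H$. The entries
$$K^n_{\mu\nu}=\sum_{|w|=n}\overline{(X_w)_{\mu\nu}}\,w$$
of its powers are matrix product states. By \eqref{eq:unital} they have norm at most $1$.

\begin{lemma}\label{le:absorb}
Let $z\in\Ff_e$ be central. As $n\to\infty$, the distance from
$$z\,K^{n-e}_{\mu\nu}-z(U)\,K^n_{\mu\nu}$$
to the identities in $\Ff_n$ tends to $0$, locally uniformly in $U\in\Ss_p$.
\end{lemma}

\begin{proof}
We may assume that $e\ge1$. For $A=\sum A_ww$ and $B=\sum B_ww$ in $M_D(\Ff_n)$, put $(A,B)=\sum_wA_w\ot\overline{B_w}$. This pairing is multiplicative: $(AA',BB')=(A,B)(A',B')$ if $A,B$ have the same degree and so do $A',B'$. With $\omega=\sum_\mu e_\mu\ot e_\mu$ we have $\sum\|A_{\mu\nu}\|^2=\langle\omega,(A,A)\omega\rangle$. The matrix $\Theta=(K,K)$ is the complex conjugate of the matrix of $\Ee_U$, so it is a contraction.

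Put $\Delta=z\cdot1-z(U)K^e$. Since $(z\cdot1,K^e)$ is the scalar $z(U)$,
$$(\Delta,K^e)=z(U)(1-\Theta^e),\qquad(K^e,\Delta)=\overline{z(U)}(1-\Theta^e).$$
Let $m=\lfloor n/e\rfloor$ and $A_i=K^{ie}\Delta K^{n-(i+1)e}$, for $0\le i<m$. As $z$ is central, each $A_i$ is congruent to $zK^{n-e}-z(U)K^n$ modulo identities. So is the average $A$ of the $A_i$. The matrices $(A_i,A_i)$ are bounded independently of $n$, $i$ and $U$, and for $i\ne j$
$$(A_i,A_j)=|z(U)|^2(1-\Theta^e)^2\,\Theta^{n-2e}.$$
If $p$ divides $e$, this tends to $0$ locally uniformly, by Lemma~\ref{le:PF}. Otherwise it vanishes, because the scalar $z(U)$ maps $H_0$ into $H_e$. Hence $(A,A)\to0$.
\end{proof}

A \emph{marked row} is a row in the variables $y_0,y_1,\dots,y_h$. We write $f[g]$ for the row obtained from a marked row $f$ by substituting $g\in\Ff$ for $y_0$. The next lemma passes from a condition at one unitary to exactness at all of them.

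\begin{lemma}\label{le:key}
Let $U\in\Ss_p$, and let $f$ be a homogeneous marked row whose monomials all become of type $(n_0,n,\dots,n)$ when $y_0$ is deleted. If $h\ge1$, assume that the $X_w$ with $|w|=n$ span $M_D$. Suppose that
$$f(U;Y_0,Y)=\ell(Y_0)\,g(U;Y)$$
for a linear functional $\ell$ and some $g\in\Nn$. Then the distance from $f[K(U')^N_{\mu\nu}]$ to the exact rows of the same type tends to $0$, as $N\to\infty$ and $U'\to U$ in $\Ss_p$.
\end{lemma}

\begin{proof}
Abbreviate $K(U')^m_{\mu\nu}$ to $k^m$. For rows of the same type, let $\approx$ mean that the difference is an identity plus a row whose norm tends to $0$.

Choose words $b_1,\dots,b_{D^2}$ whose values at $U$ form a basis of $M_D$, all of length $n$ if $h\ge1$. By multilinearity, there is a tuple $b'$ of words with $\zeta(b;b')(U)\ne0$. Let $z$ be the multiple of $\zeta(b;b')^{h+2}$ with $z(U)=1$, and let $G_I$ run over the marked monomial rows whose $h+2$ words lie in $\{b_i\}$. If $u$ is a homogeneous marked row, we apply \eqref{eq:dual} to each word in each of its monomials, and obtain
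$$z\,u\equiv\sum_Iz_{I,u}\,G_I,$$
with $z_{I,u}$ central and homogeneous of degree $\deg z+\deg u-\deg G_I$. The scalars $z_{I,u}(U)$ are the coordinates of $u(U)$ in the basis $G_I(U)$. Put $N_u=N+\deg f-\deg z-\deg u$ and
$$\hat u=\sum_IG_I[z_{I,u}\,k^{N_u}].$$
This row has the same type as $f[k^N]$. By construction and by Lemma~\ref{le:absorb},
\begin{equation}\label{eq:hat}
\hat u\equiv z\,u[k^{N_u}],\qquad
\hat u\approx\sum_Iz_{I,u}(U)\,G_I[k^{N+\deg f-\deg G_I}].
\end{equation}
The last expression depends only on $u(U)$, and does so linearly.

For $u=f$ we find $\hat f\equiv f[zk^{N-\deg z}]\approx f[k^N]$. On the other hand, the polynomials $\zeta_i(y_0)=\zeta(b_1,\dots,b_{i-1},y_0,b_{i+1},\dots;b')$ give a basis of the dual of $M_D$ at $U$. Hence $f(U)$ is a linear combination of values $u(U)$, with $u=g'\zeta_i(y_0)$ and $g'$ a homogeneous component of $g$. For such $u$, the first formula in \eqref{eq:hat} shows that $\hat u$ is congruent to $g'$ times a central polynomial, so $\hat u$ is exact. By the second formula, $\hat f$ is $\approx$ to the same linear combination of these $\hat u$.
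\end{proof}

We need a way to say that a protocol is almost exact at $U$. Let $U$ and the $Y_k$ be unitary, and let $\psi\in\CC^J\ot H$ and $\phi\in H$ be unit vectors. The row $v\in\Rr$ defined by
$$\langle v,f\rangle=\langle\phi,f(U;Y)\psi\rangle\qquad(f\in\Rr)$$
is called a \emph{test row} at $U$. If $F$ has rows $F_\alpha\in\Rr$, define the positive operator $\Omega_F$ on $\Rr$ by $\Omega_Ff=\sum_\alpha\langle F_\alpha,f\rangle F_\alpha$. When $\phi$ runs over an orthonormal basis, we obtain test rows $v_1,\dots,v_D$ with
\begin{equation}\label{eq:test}
\sum_i\|v_i\|^2=1,\qquad\|F(U;Y)\psi\|^2=\sum_i\langle v_i,\Omega_Fv_i\rangle.
\end{equation}
We say that $F$ is \emph{$\delta$-good} at $U$ if
$$\|F(U;Y)\psi\|^2\ge1-\delta\qquad\text{and}\qquad
\operatorname{dist}(\Omega_Fv,\Nn\cap\Rr)\le\delta,$$
for all $Y,\psi$ as above and all test rows $v$ at $U$. Equivalent unitaries have the same test rows, and being $\delta$-good depends only on the equivalence class of $U$.

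\begin{lemma}\label{le:round}
For every protocol $F$ and $0<\delta<1$, there is an exact protocol $P$ of the same type such that
$$\|P(U;Y)\psi\|\ge1-(3+\sqrt D)\sqrt\delta$$
for all unitary $Y_k$ and unit vectors $\psi$, whenever $F$ is $\delta$-good at $U$.
\end{lemma}

\begin{proof}
Put $\eta=\sqrt\delta$ and define $\Lambda$ by $\Lambda e_\alpha=F_\alpha$, so that $\Omega_F=\Lambda\Lambda^*$. Let $\Pi$ be the projection of $\Rr$ on the orthogonal complement of $\Nn\cap\Rr$. Put $E=\Pi\Lambda$, and let $S$ be the spectral projection of $E^*E$ for $[0,\eta^2]$. Then
$$\Lambda'=\frac{(1-\Pi)\Lambda S}{1+\eta}=\frac1{1+\eta}\,\Lambda S+\frac\eta{1+\eta}\,(-\eta^{-1}ES)$$
takes values in $\Nn$, and $\eta^{-1}ES$ is a contraction. By Lemma~\ref{le:calc}, the rows $\Lambda'e_\alpha$ form an exact protocol $P$. If $F$ is $\delta$-good at $U$, then
$$\|(1-S)\Lambda^*v_i\|\le\eta^{-1}\|E\Lambda^*v_i\|=\eta^{-1}\|\Pi\Omega_Fv_i\|\le\eta.$$
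Now \eqref{eq:test} and the triangle inequality give
$$(1+\eta)\|P(U;Y)\psi\|\ge\sqrt{1-\delta}-\sqrt D\,\eta-\eta.$$
We conclude using $\sqrt{1-\delta}\ge1-\eta$ and $\|P(U;Y)\psi\|\le1$.
\end{proof}

Next we construct protocols that are good near a given unitary. As in \cite{BG}, they move the state of the system into the memory and later put it back. In between, they let $N$ probes pass.

\begin{lemma}\label{le:local}
Let $\Zz\subset\Ss_p$ be a compact set of feasible unitaries and $\delta>0$. There is a positive multiple $M$ of $D$ with the following property. For each $U\in\Zz$ there are protocols $F^N$ of type $(N+5M,2M,\dots,2M)$, indexed by the positive multiples $N$ of $D$, such that:
\begin{enumerate}
\item $F^N=B(1_J\ot C_{N+4M})$ for a protocol $B$;
\item the rows of $F^N$ are the $f_\alpha[w]$ with $|w|=N$, for a finite family of marked rows $f_\alpha$ independent of $N$, in whose monomials $y_0$ has between $2M$ and $3M$ letters to its right;
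\item there is a neighbourhood of $U$ in $\Ss_p$ on which $F^N$ is $\delta$-good for all large $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\lambda<1$ with $\lambda^{4h+8}>1-\delta$, and a multiple $M$ of $D$ as in Lemma~\ref{le:units}. Fix $U\in\Zz$, with isometries $V_k$ as in \eqref{eq:ideal}. Write $V_k=\sum V^s_{k;lj}\ot e^{ss}_{lj}$, with scalar matrices $V^s_{k;lj}$ and $0\le s<p$. Define
\begin{align*}
m^s_{ij,uu'}&=q^{-1/2}\sum_{i'}c^{M+s,0}_{iu}\;y_0\;c^{2M-s,s}_{u'i'}\,c^{M,s}_{i'j},\\
B_{0,uu'}&=\sum_{s,l,i,j}V^s_{0;lj}\,c^{M,s}_{li}\,m^s_{ij,uu'},\qquad
B_k=\sum_{l,i,j}V^0_{k;lj}\,c^{M,0}_{li}\,c^{M,0}_{ij}\quad(1\le k\le h).
\end{align*}
Let the $f_\alpha$ be the rows of the matrices $B_hy_h\cdots B_1y_1B_{0,uu'}$, for $1\le u,u'\le q$, and define $F^N$ by (2).

The linear map that sends the basis vector $(s,i,j,u,u',w)$ to $m^s_{ij,uu'}[w]$ is a contraction. Indeed, it is a composite of three contractions, each tensored with an identity map. The first inserts the unit vector $q^{-1/2}\sum_{i'}(i',i')$. The second is the direct sum over $s$ of the maps
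$$(i,u,w,u',i')\mapsto c^{M+s,0}_{iu}\,w\,c^{2M-s,s}_{u'i'}\in\Ff_{N+3M}.$$
The third is $(s,i',j)\mapsto c^{M,s}_{i'j}$. So the column of the $m^s_{ij,uu'}[w]$ is a scalar contraction times $C_{N+4M}$. To obtain the $B_{0,uu'}[w]$ from $J$ copies of this column, we apply the scalar isometry $\bigoplus_s(V^s_{0;lj})_{l,j}$, and then copies of the row $(c^{M,s}_{li})$. This row is the transpose of $C_M$ times a scalar contraction, so it is a protocol. In the same way each $B_k$ is a protocol. Thus $F^N$ is a protocol satisfying (1).

At $U$, the value of $m^s_{ij,uu'}$ is $\lambda^3q^{-1}(Y_0)_{uu'}e^{ss}_{ij}$, where $(Y_0)_{uu'}$ is an entry of the compression of $Y_0$ to $H_0$. Hence
\begin{equation}\label{eq:value}
(B_hy_h\cdots B_1y_1B_{0,uu'})(U;Y_0,Y)=\lambda^{2h+4}q^{-1/2}(Y_0)_{uu'}\,V(Y).
\end{equation}
Since $p$ divides $N$, we have $\sum_{w,u,u'}|(X_w)_{uu'}|^2=q$, and so $\|F^N(U;Y)\psi\|=\lambda^{2h+4}$.

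Now let $N\to\infty$ and $U'\to U$ in $\Ss_p$. The number $\|F^N(U';Y)\psi\|^2$ is a fixed continuous function of $Y$, $\psi$, the $f_\alpha(U')$ and $\Ee^N_{U'}$. By Lemma~\ref{le:PF}, $\Ee_{U'}^N-\Ee_U^N\to0$. So this number tends to $\lambda^{4h+8}$, uniformly in $Y$ and $\psi$. If $v$ is a test row at $U'$, then
\begin{equation}\label{eq:omega}
\Omega_{F^N}v=\sum_{\alpha,\mu,\nu}\overline{\langle\phi,f_\alpha(U';e_{\mu\nu},Y)\psi\rangle}\;f_\alpha[K(U')^N_{\mu\nu}],
\end{equation}
where the $e_{\mu\nu}$ are the standard matrix units. The coefficients are bounded. By \eqref{eq:value} and feasibility, Lemma~\ref{le:key} applies to every $f_\alpha$. Hence the distance from $\Omega_{F^N}v$ to the exact rows tends to $0$, uniformly in $v$. This proves (3).
\end{proof}

To patch these protocols together, we have to read off the class of $U$ from the probes while hardly disturbing them. That the probes determine this class is known, see \cite{FNW,GKG,GK}.

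\begin{lemma}\label{le:gentle}
Let $\Zz\subset\Ss_p$ be compact, and let $\varphi$ be a continuous map from $\Zz$ to the unit sphere of $\mathbb R^m$ that takes the same value at equivalent unitaries. For every $\gamma>0$ there are $L$ and Hermitian scalar matrices $T_1,\dots,T_m$, indexed by the words of length $L$, with $\sum_jT_j^2\le1$ and
$$\|(T_j-\varphi_j(U))\,C_L(U)\|\le\gamma\qquad(U\in\Zz,\ 1\le j\le m).$$
\end{lemma}

\begin{proof}
Consider the pairs $(U,P)$ with $U\in\Zz$ and $P$ one of the $P_s$. They form a compact set, since the $P_s$ are the projections of rank $q$ fixed by $\Ee_U^p$. Applying $C_\ell(U)$ to the state $P/q$ leaves the memory in the state
$$\rho_\ell(U,P)=\bigl(q^{-1}\tr(X_wPX_{w'}^*)\bigr)_{|w|=|w'|=\ell}.$$
This matrix has rank at most $q^2$, so the trace of its square is at least $q^{-2}$. If $U$ and $U'$ are not equivalent, then Lemma~\ref{le:PF} gives
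$$\tr\bigl(\rho_\ell(U,P)\rho_\ell(U',P')\bigr)
=q^{-2}\Bigl\|\Bigl(\sum_aX_a\ot\overline{X'_a}\Bigr)^\ell(P\ot\overline{P'})\Bigr\|_2^2\longrightarrow0.$$
So $\rho_\ell(U,P)\ne\rho_\ell(U',P')$ for some $\ell$. Each $\rho_\ell$ is a partial trace of $\rho_{\ell+1}$. By compactness, there are a multiple $\ell$ of $p$ and $\kappa>0$ such that
$$\|\rho_\ell(U,P)-\rho_\ell(U',P')\|<2\kappa\quad\Longrightarrow\quad|\varphi(U)-\varphi(U')|<\gamma/3.$$
By state tomography, there is a measurement $(\Pi_o)$ with finitely many outcomes, on some number $k$ of copies, that estimates any state of this size with error less than $\kappa$, with probability at least $1-\gamma^2/9$. For each outcome $o$ put $\hat\varphi(o)=\varphi(U')$, where $\rho_\ell(U',P')$ is at distance less than $\kappa$ from the estimate. If there is no such pair, let $\hat\varphi(o)$ be any unit vector.

Divide $L=k(\ell+g)$ rounds into $k$ blocks of length $\ell$, each preceded by a gap of length $g$, with $g$ divisible by $p$. Let $\psi\in H_s$ be a unit vector. As $g\to\infty$, the action of a gap on the system converges, uniformly on $\Zz$, to the channel that replaces any state on $H_s$ by $P_s/q$. Hence the joint state of the $k$ blocks in $C_L(U)\psi$ converges uniformly to $\rho_\ell(U,P_s)^{\ot k}$. Let $\Pi_o$ act on these blocks. For large $g$, the expectation of $|\hat\varphi(o)-\varphi(U)|^2$ is then at most $\gamma^2/9+4\cdot2\gamma^2/9=\gamma^2$.

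Put $T_j=\sum_o\hat\varphi_j(o)\Pi_o$. For real $c$, Kadison's inequality gives
$$(T_j-c)^2\le\sum_o(\hat\varphi_j(o)-c)^2\,\Pi_o.$$
With $c=0$ we get $\sum T_j^2\le1$. With $c=\varphi_j(U)$ we get the required bound on each $H_s$. The bound follows on $H$, because the images of the $H_s$ are mutually orthogonal.
\end{proof}

\begin{theorem}\label{th:main}
Let $\Nn$ be a task and let $\Zz\subset\Ss_p$ be a compact set of feasible unitaries, where $p=1$ if $h\ge1$. For every $\varepsilon>0$ there is an exact protocol $P$, whose degree is a positive multiple of $D$, such that
$$\|P(U;Y)\psi\|^2\ge1-\varepsilon$$
for all $U\in\Zz$, all unitaries $Y_1,\dots,Y_h$ and all unit vectors $\psi$.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:round}, it suffices to find for each $\delta>0$ a protocol of such a degree that is $2\delta$-good on all of $\Zz$. By Lemma~\ref{le:local} and compactness, $\Zz$ is covered by open subsets $O_1,\dots,O_m$ of $\Ss_p$, with families $F^N_1,\dots,F^N_m$ such that $F^N_j$ is $\delta$-good on $O_j$ for large $N$. We may enlarge each $O_j$ to a union of equivalence classes. Let $\varphi(U)$ be the normalization of the vector with coordinates $\min\{1,\operatorname{dist}(U,\Ss_p\setminus O_j)\}$. This map satisfies the hypothesis of Lemma~\ref{le:gentle}, and $\varphi_j$ vanishes outside $O_j$.

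Let $\gamma>0$, take $L$ and $T_j$ from that lemma, and take a large multiple $N\ge L+M$ of $D$. Let $\tau_j$ be the Hermitian contraction on $\Rr$ that replaces the subword $w$ in positions $3M+1,\dots,3M+L$, counted from the right, by $\sum_{w'}(T_j)_{ww'}w'$. Let $F$ be the matrix whose rows are the images under $\tau_j$ of the rows of $F_j^N$, for $j=1,\dots,m$. It is a protocol, by Lemma~\ref{le:local}(1) and because the column $(T_j)_j$ is a contraction. Writing $\Omega_j=\Omega_{F_j^N}$, we have
$$\Omega_F=\sum_j\tau_j\Omega_j\tau_j.$$

Let $U\in\Zz$, let $v$ be a test row at $U$, and write $\varphi_j=\varphi_j(U)$. The coefficients of $(\tau_j-\varphi_j)v$ arise from those of $v$ when, in the $L$ chosen positions, the entries of $C_L(U)$ are replaced by those of $(T_j-\varphi_j)C_L(U)$. So $\|(\tau_j-\varphi_j)v\|\le\gamma$, by \eqref{eq:unital}. The same estimate holds for $K(U)^N_{\mu\nu}$, with any $L$ consecutive positions. By Lemma~\ref{le:local}(2), the chosen positions lie inside the word substituted for $y_0$. From this description of the rows and from \eqref{eq:omega}, we obtain a constant $c$, independent of $\gamma$, $L$, $N$, $U$ and $v$, with
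$$\|\Omega_j\|\le c,\qquad\|(\tau_j-\varphi_j)\Omega_jv\|\le c\gamma.$$
Therefore
$$\Bigl\|\Omega_Fv-\sum_j\varphi_j^2\,\Omega_jv\Bigr\|\le2mc\gamma.$$
Choose $\gamma$ so that the right hand side is at most $\delta/D$. We have $\sum\varphi_j^2=1$, and $F_j^N$ is $\delta$-good at $U$ whenever $\varphi_j\ne0$. By \eqref{eq:test}, $F$ is $2\delta$-good at $U$.
\end{proof}

\section{Resetting, rewinding and time translations}
Following \cite{N}, we allow an experiment to continue after a failure. An \emph{adaptive protocol} is a sequence of protocols $\binom{P_n}{Q_n}$ without pauses, each an isometry at every unitary $U$, where stage $n+1$ acts on the output of $Q_n$. After each stage one measures which of the two blocks has occurred, and stops if it is $P_n$. The \emph{success operators} are the rows of the matrices $P_nQ_{n-1}\cdots Q_1$.

\begin{theorem}\label{th:undo}
Let $A$ be a column of homogeneous polynomials of the same degree. There is an adaptive protocol such that:
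\begin{enumerate}
\item $bA$ is a central polynomial, for every success operator $b$;
\item if $U$ is irreducible and $A(U)$ is an isometry, then
$$(Q_n\cdots Q_1A)(U)\longrightarrow0,$$
that is, the protocol succeeds with probability one on every input $A(U)\psi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal A$ be the compact set of unitaries at which $A$ is an isometry. Each $\Ss_p$ is locally closed, hence $\sigma$-compact. So we can choose compact sets $\Zz_n$, each contained in one $\Ss_p$, such that every irreducible unitary lies in infinitely many of them.

We construct the stages inductively, in such a way that $A_n=Q_n\cdots Q_1A$ has degree divisible by $D$, and $A_n(U)^*A_n(U)$ is a scalar $\beta_n(U)$ for $U\in\mathcal A$. We start with $P_1=0$ and $Q_1=1\ot C_e$, for a suitable $e$. Given $A_n$, with $J$ entries, put
$$\Nn=\{b\mid bA_n\text{ is central}\},\qquad
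\Zz=\{U\in\Zz_n\cap\mathcal A\mid\beta_n(U)\ge1/n\}.$$
Then $\Nn$ is a task with $h=0$, and $\Zz$ is compact.

We claim that every $U\in\Zz$ is feasible. The isometry $\beta_n(U)^{-1/2}A_n(U)$ maps $H_s$ into $\CC^J\ot H_s$. Hence there is a unitary $V_0$ of $\CC^J\ot H$, preserving these subspaces, with $V_0A_n(U)=\beta_n(U)^{1/2}e_1\ot1$. Let $v$ be a row of $V_0$. Then $vA_n(U)$ is a scalar $\sigma$. By Lemma~\ref{le:units} there are homogeneous rows $b$ and $b_0$ with
$$b(U)=v,\qquad b_0(U)=\beta_n(U)^{-1}A_n(U)^*.$$
The polynomial $g=b_0A_n$ has $g(U)=1$. Substitute words in $\zeta$ so that the result is nonzero at $U$, and then multiply each of these arguments on the right by $g$. After normalizing, we obtain a central polynomial of the form $z=g'g$ with $z(U)=1$. The row $B=g'b_0$ satisfies $BA_n=z$, and $(zb-bA_nB)A_n\equiv0$. Therefore
$$zb-bA_nB+\sigma B\in\Nn,$$
and the value of this row at $U$ is $v$. This proves the claim.

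Let $P_{n+1}$ be given by Theorem~\ref{th:main} with $\varepsilon=1/n$, and complete it by $Q_{n+1}$ as in Lemma~\ref{le:calc}(3). The entries of $P_{n+1}A_n$ are central, which gives (1). It also follows that
$$A_{n+1}(U)^*A_{n+1}(U)=\beta_n(U)-(P_{n+1}A_n)(U)^*(P_{n+1}A_n)(U)$$
is a scalar for $U\in\mathcal A$, so the induction continues. We have $\beta_{n+1}\le\beta_n\le1$ on $\mathcal A$, and $\beta_{n+1}\le1/n$ on $\Zz_n\cap\mathcal A$. This gives (2).
\end{proof}

A \emph{resetting protocol} is a protocol of positive degree, with $J=1$ and $h=0$, whose rows are scalars at every unitary $U$. In \cite{N} each round begins with a period of free evolution. The first round thus contains the evolution that took place before the experimenter intervened, and a successful outcome undoes it.

\begin{corollary}\label{co:reset}
For all $D,r\ge2$ there is an adaptive protocol, whose success operators are central polynomials of positive degree, such that the following assertions are equivalent for a unitary $U$:
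\begin{enumerate}
\item $U$ is irreducible;
\item this adaptive protocol succeeds at $U$ with probability one;
\item some resetting protocol succeeds at $U$ with positive probability.
\end{enumerate}
Moreover, there is a sequence of resetting protocols, each of fixed length, whose success probabilities tend to $1$ at every primitive $U$.
\end{corollary}

\begin{proof}
Apply $C_1$, followed by the protocol of Theorem~\ref{th:undo} for $A=C_1$. This gives $(1)\Rightarrow(2)$. For $(2)\Rightarrow(3)$, take a stage at which success has positive probability.

$(3)\Rightarrow(1)$. If $U$ is not irreducible, then $H=H'\oplus H''$ and $U=U'\oplus U''$, with both summands nonzero. Let $f$ be a row of a resetting protocol of degree $e$. Then $f(U'\oplus\omega U'')=f(U')\oplus\omega^ef(U'')$ is a scalar for every phase $\omega$. As $e>0$, we get $f(U)=0$.

For the last assertion, note that every $U\in\Ss_1$ is feasible for the task of central polynomials, with $V_0=1$. Apply Theorem~\ref{th:main} to an increasing sequence of compact sets with union $\Ss_1$.
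\end{proof}

\begin{corollary}\label{co:rewind}
Let $s\ge1$, and consider unitaries of the form $U=W\oplus U'$ with $W=U_{11}$. There is an adaptive protocol whose success operators are multiples of $W^{-s}$ at every such $U$, and which succeeds with probability one whenever $U$ is irreducible. If $U$ is not irreducible, every protocol whose rows are always multiples of $W^{-s}$ succeeds at $U$ with probability zero.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:undo} to $A=(\sqrt r\,x_{11})^s$, whose value is the unitary $W^s$. For the converse, apply the argument for $(3)\Rightarrow(1)$ above to $bA$, where $b$ is a row of the protocol. Multiplying one summand of a reducible $U$ by a phase preserves the required block form.
\end{proof}

\begin{example}\label{ex:pair}
Let $U=W\oplus V$. In any dimension, the pair $V,W$ can be rewound with probability one if it has no nontrivial common invariant subspace, and cannot be rewound at all otherwise. So the intermediate case envisaged in \cite{TDN2} does not occur. For $D=2$ the condition is $[V,W]\ne0$, as found there.
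\end{example}

\begin{example}\label{ex:generic}
Let $W$ be diagonal, with distinct eigenvalues and nonzero trace, and let $V$ be the Fourier matrix. Then $U=W\oplus V\oplus\cdots\oplus V$ is irreducible, and it has period $1$ because $\tr W\ne0$. The condition that the $X_w$ of a given length span $M_D$ is the nonvanishing of some minor. Hence the primitive unitaries form an open set of full Haar measure, both among all unitaries and among those of the form $W\oplus U'$. In particular, Corollary~\ref{co:reset} shows that almost every $U$ can be reset with probability arbitrarily close to $1$, and that the optimal average success probability studied in \cite{N} has supremum $1$.
\end{example}

Our last application concerns the running time. Consider $n$ identical systems of dimension $d\ge2$. In a round each of them meets its own probe, through the same unitary $U=W\oplus U'\in M_r(M_d)$. In a pause of duration $T$ each of them evolves by $Y=e^{-iH_0T}$, where $H_0$ is the free Hamiltonian; note that $Y$ commutes with $W$. This is our model with $D=d^n$, probes of dimension $r^n$, the interaction $U^{\ot n}$ and $Y_1=\dots=Y_h=Y^{\ot n}$.

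\begin{theorem}\label{th:time}
Let $h\ge1$ and $m_1,\dots,m_n$ be integers with
\begin{equation}\label{eq:budget}
\sum_{m_i>0}m_i+(d-1)\sum_{m_i<0}|m_i|\le nh.
\end{equation}
Let $\Zz$ be a compact set of primitive unitaries $W\oplus U'$ for which $W$ has $d$ distinct eigenvalues, and let $\varepsilon>0$. There is a protocol with $h$ pauses such that:
\begin{enumerate}
\item for every $U\in M_r(M_d)$ and every invertible $Y$ commuting with $U_{11}$, each of its rows $f$ satisfies
\begin{equation}\label{eq:translate}
f(U^{\ot n};Y^{\ot n},\dots,Y^{\ot n})\in\CC\;Y^{m_1}\ot\cdots\ot Y^{m_n};
\end{equation}
\item for $U\in\Zz$ and unitary $Y$, it succeeds with probability at least $1-\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
The rows with $J=1$ satisfying (1) form a task $\Nn$. If $U$ is primitive, then so is $U^{\ot n}$. By Theorem~\ref{th:main}, we only have to show that $U_0^{\ot n}$ is feasible for each $U_0\in\Zz$. We use an orthonormal basis of $\CC^d$ in which $(U_0)_{11}$ is diagonal.

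Given $\mathbf j=(j_1,\dots,j_n)\in\{1,\dots,d\}^n$, form a list as follows. If $m_i>0$, enter $m_i$ copies of $j_i$. If $m_i<0$, enter $|m_i|$ copies of each index other than $j_i$; this is the determinant trick of \cite{TDN1}. By \eqref{eq:budget} we can append copies of $1$ until the length is $nh$. Cut the list into $n$-tuples $\mathbf j^1,\dots,\mathbf j^h$. Define an isometry $V_0$, and choose unitaries $V_1,\dots,V_h$ of $H\ot H$, such that
\begin{gather*}
V_0e_{\mathbf j}=e_{\mathbf j}\ot e_{\mathbf j^1},\qquad
V_k(e_{\mathbf j}\ot e_{\mathbf j^k})=e_{\mathbf j}\ot e_{\mathbf j^{k+1}}\quad(0<k<h),\\
V_h(e_{\mathbf j}\ot e_{\mathbf j^h})=e_{(1,\dots,1)}\ot e_{\mathbf j}.
\end{gather*}
The first factor is the memory. If $Y$ is diagonal and invertible, the pauses multiply $e_{\mathbf j}$ by the product of the listed eigenvalues of $Y$. Up to a factor independent of $\mathbf j$, this product is $\prod_i(Y_{j_ij_i})^{m_i}$. Let $\mathbb V$ be the space of multilinear maps $M_D^h\to M_D$, and let $\mathbb L$ be the subspace of those that satisfy \eqref{eq:translate} for all invertible diagonal $Y$. We have shown that all rows of \eqref{eq:ideal} lie in $\mathbb L$. It remains to prove that every $v\in\mathbb L$ is the value at $U_0^{\ot n}$ of an element of $\Nn$.

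The group $GL_d$ acts on $\mathbb V$ by conjugation. The reductive subgroup of monomial matrices preserves $\mathbb L$, so it commutes with some projection $\pi_0$ of $\mathbb V$ on $\mathbb L$. If $g^{-1}Zg$ is diagonal with distinct entries, put $\pi(Z)=g\pi_0g^{-1}$. This is a well defined, equivariant, regular function on the set where the discriminant $\disc(Z)$ of the characteristic polynomial is nonzero, and it is homogeneous of degree $0$. For large $k$, the function $\disc(Z)^k\pi(Z)$ extends to a polynomial map that vanishes wherever $\disc(Z)=0$.

By primitivity there are rows $G_I$, all of the same type, whose values at $U_0^{\ot n}$ form a basis of $\mathbb V$. Let $f$ be the linear combination of them with value $v$, and put
$$\Phi(U)=\disc(U_{11})^k\,\pi(U_{11})\,f(U^{\ot n}).$$
This is a homogeneous equivariant polynomial map to $\mathbb V$. The map $\Phi(U)$ satisfies \eqref{eq:translate} for every invertible $Y$ commuting with $U_{11}$, and $\Phi(U_0)$ is a nonzero multiple of $v$. By Cramer's rule,
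$$\Delta(U)\,\Phi(U)=\sum_I\Delta_I(U)\,G_I(U^{\ot n}),$$
where $\Delta$ and the $\Delta_I$ are homogeneous invariants of $GL_d$, the $\Delta_I$ have a common degree, and $\Delta(U_0)\ne0$. By \cite{P}, invariants are polynomials in the traces of words. So by \eqref{eq:trace}, used for $d\times d$ matrices, there is a homogeneous central polynomial $z$ with $z(U_0)\ne0$ such that each $z\Delta_I$ is given by a central polynomial $z_I$. The $z_I$ have a common degree $e$, which we can make as large as we wish. By Lemma~\ref{le:units}, the arguments of $\zeta$ can be given prescribed values at $U_0$ in any large degree. Hence there is also a central polynomial $z'$ of degree $e$ with $z'(U_0)\ne0$.

A tensor product of $n$ words of the same length is a word in the letters of the composite system. Therefore
$$\sum_I(z_I\ot z'\ot\cdots\ot z')\,G_I$$
is a row. Its value at $U^{\ot n}$ is $z'(U)^{n-1}z(U)\Delta(U)\Phi(U)$. So it lies in $\Nn$, and its value at $U_0^{\ot n}$ is a nonzero multiple of $v$.
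\end{proof}

\begin{remarks}
1. The protocol of Theorem~\ref{th:time} does not depend on the duration $T$ of the pauses. It translates the systems by $T_i=m_iT$ in time $hT+O(1)$, and \eqref{eq:budget} is precisely \eqref{eq:rate} for $T'=hT$. By Example~\ref{ex:generic}, the measure of $\Zz$ can be arbitrarily close to $1$. For $n=1$, $m_1=-1$ and $h=d-1$ we rewind by $T$ in the optimal time $(d-1)T+O(1)$. For $h=1$ and $(m_i)=(n,0,\dots,0)$ we obtain the time transfer asked about in \cite{TDN2}: one system advances by $nT$ in time $T+O(1)$, while the others stand still.

2. Our protocols remain exact when $U$ is not unitary, for instance for decaying systems. Unitarity enters only in the statements on probability.

3. The proofs use compactness, and give no explicit bound on the number of rounds or on the size of the memory. No such bound can be uniform over all irreducible $U$, because the success probability of a finite resetting protocol is continuous in $U$ and vanishes at reducible unitaries.
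\end{remarks}

\end{document}
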